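\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypotheses}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A resolvent proof of perturbation formulas]
{A resolvent proof of the perturbation formulas for traces on normed ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


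\begin{abstract}
We give a short proof of the theorem of Dykema and Skripka that a positive
bounded trace on a normed ideal, such as a Dixmier trace, admits spectral shift
measures for pairs of bounded self-adjoint, dissipative or contractive operators.
The measure is read off from an averaged resolvent by the scalar Herglotz
theorem. Dilations, von Neumann's inequality, multiple operator integrals and the
Hahn--Banach theorem are not needed. The construction improves the bound on the
total variation, and it also yields the second order trace formula.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to derive the existence of spectral shift measures
for traces on normed ideals from elementary properties of the resolvent. For the
standard trace, the first and second order measures are due to Krein \cite{Kr}
and Koplienko \cite{Ko}. Dykema and Skripka \cite{DS} extended their results to
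positive bounded traces that need not be normal. Later developments concern
higher orders \cite{PSUZ} and commuting tuples \cite{Sk,CGPU}.

Let $\tau$ be such a trace on a normed ideal $\Ic$, and let $V\in\Ic$. The main
theorem of \cite{DS} (Theorem 3.4 there) provides a finite measure $\mu$ with
\begin{equation}\label{tf}
\tau\big(f(H_0+V)-f(H_0)\big)=\int_\Omega f'(\la)\,\mu(d\la).
\end{equation}
The operators $H_0$ and $H_0+V$ may be bounded self-adjoint, dissipative or
contractive, and $\Omega$ is accordingly an interval, the real line or the unit
circle. We prove this theorem in all three cases, with the same classes of
functions and the same bound on $\mu$ (see Theorem \ref{mt}). The proof rests on
the single scalar function
\[
G(z)=\int_0^1\tau\big((z-H_0-tV)^{-1}V\big)\,dt.
\]
Positivity of $\tau$ makes $G$ a combination of four Herglotz functions, so $G$
is the Cauchy transform of a measure $\mu$. The resolvent identity shows that
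$-G'(z)$ is the left side of \eqref{tf} for $f(\la)=(z-\la)^{-1}$. All other
admissible functions are derivatives or integrals of these with respect to $z$.
The ideas taken from earlier work are identified at the start of Section
\ref{sec:first}.

The measure so constructed satisfies $\|\mu\|\le\tau(|V|)$, which improves the
bound $\tau(|\re V|)+\tau(|\im V|)$ of \cite{DS} (see Proposition \ref{sharp}).
The same construction also gives the second order formula
\cite[Theorem 5.3]{DS},
\begin{equation}\label{2tf}
\tau\Big(f(H_0+V)-f(H_0)-\frac{d}{dt}\Big|_{t=0}f(H_0+tV)\Big)
=\int_\Omega f''(\la)\,\nu(d\la),
\end{equation}
for $V\in\Ic^{1/2}$ (see Theorem \ref{2mt}).

Section \ref{sec:prelims} fixes the terminology and states the Herglotz theorem.
Section \ref{sec:first} contains the whole proof of the main theorem. The other
two sections are supplements: the improved bound is in Section \ref{sec:prop},
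and formula \eqref{2tf} is in Section \ref{sec:second}.

\section{Preliminaries}\label{sec:prelims}

\subsection{On ideals and traces}

Throughout, $\Bc$ is a von Neumann algebra on a Hilbert space $\Hc$. In
\cite{DS} it is a $\sigma$-finite semifinite factor, but we will not need this.
A \emph{normed ideal} is a two-sided ideal $\Ic\subseteq\Bc$ with a complete
norm $\|\cdot\|_\Ic$ such that, for some constant $C$,
\[
\|A\|\le C\|A\|_\Ic,\qquad \|XAY\|_\Ic\le\|X\|\,\|A\|_\Ic\,\|Y\|
\qquad(A\in\Ic,\ X,Y\in\Bc).
\]
We fix a normed ideal $\Ic$ and a \emph{positive bounded trace} $\tau$ on it.
This means that $\tau$ is a $\|\cdot\|_\Ic$-continuous linear functional,
nonnegative on positive elements, with $\tau(AX)=\tau(XA)$ for $A\in\Ic$ and
$X\in\Bc$.

By polar decomposition, $\Ic$ contains $A^*$ and $|A|$ whenever it contains $A$.
Taking the positive and negative parts of $\re V$ and $\im V$, we can therefore
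write each $V\in\Ic$ as
\begin{equation}\label{four}
V=V_1-V_2+\ii V_3-\ii V_4,\qquad
\sum_{j=1}^4\tau(V_j)=\tau(|\re V|)+\tau(|\im V|),
\end{equation}
with $0\le V_j\in\Ic$. If $0\le W\in\Ic$ and $0\le X\in\Bc$, then
$\tau(XW)=\tau(X^{1/2}WX^{1/2})\ge0$. Hence
\begin{equation}\label{pos}
X\mapsto\tau(XW)\ \text{ is a positive functional on $\Bc$, of norm $\tau(W)$.}
\end{equation}

\begin{remark}
Completeness is not listed in \cite[Definition 2.1]{DS}, but it is assumed
tacitly there: Lemma 3.7 of that paper sums series and evaluates Bochner
integrals in $\Ic$. Without it the left side of \eqref{tf} can be undefined.
For example, let $H_0+V$ be the bilateral shift, and let $H_0$ be this shift with
one weight set to $0$. Then $V$ has rank one, while $e^{H_0+V}-e^{H_0}$ has the
Hankel block $\big(1/(j+k+1)!\big)_{j,k\ge0}$, of infinite rank by Kronecker's
theorem. We do not use completeness in the dissipative case.
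\end{remark}

\subsection{On Herglotz functions}

The \emph{Cauchy transform} of a finite measure $\mu$ is the function
$z\mapsto\int(z-\la)^{-1}\mu(d\la)$. We need the classical representation
theorem for the half-plane and the disc (see, e.g., \cite[\S59]{AG}).

\begin{thm}[Herglotz]\label{herglotz}
Let $c\ge0$.
\begin{enumerate}[\rm(a)]
\item Suppose $G$ is holomorphic on $\{\im z<0\}$, with $\im G(z)\ge0$ and
$|G(z)|\le c/|\im z|$. Then $G$ is the Cauchy transform of a unique positive
measure on $\R$. This measure has mass at most $c$, and it is the vague limit of
$\pi^{-1}\im G(x-\ii y)\,dx$ as $y\downarrow0$.
\item Suppose $G$ is holomorphic on $\{|z|>1\}$, with $\re(2zG(z))\ge c$ and
$\lim_{z\to\infty}zG(z)=c$. Then $G$ is the Cauchy transform of a unique
positive measure on $\T$. This measure has mass $c$.
\end{enumerate}
\end{thm}

Part (b) is the usual formula
$2zG(z)-c=\int_\T\frac{z+\la}{z-\la}\,\mu(d\la)$ for a function of $1/z$ with
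nonnegative real part in the unit disc.

\section{Existence of spectral shift measures}\label{sec:first}

We first compare our argument with earlier ones. For the standard trace and
self-adjoint operators, Krein \cite{Kr} applied the Herglotz theorem to the
logarithm of the perturbation determinant. Birman and Solomyak \cite{BS} found
that $\mu$ is the average over $t$ of $\Tr(E_{H_0+tV}(\cdot)V)$. Simon \cite{Si}
deduced this from the derivative of the trace along the path $H_0+tV$, and
related arguments with resolvents and Herglotz or harmonic functions appear in
\cite{GMN,Bo} and \cite[\S9]{Je}. Malamud, Neidhardt and Peller \cite{MNP}
treated contractions and dissipative operators by double operator integrals and
semi-spectral measures.

For a singular trace, $\tau(E_{H_0+tV}(\cdot)V)$ may be only finitely additive
\cite[Example 3.1]{DS}. Dykema and Skripka therefore differentiate $f(H_0+tV)$
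for each class of functions and estimate the trace of the derivative using
spectral partitions. They pass to nonnormal operators by dilating the operators,
the ideal and the trace, and they obtain $\mu$ from the Hahn--Banach and Riesz
theorems. The later proofs in \cite{Sk,CGPU} follow this plan. In \cite{Sk},
von Neumann's inequality gives the bound $\|\tau\|\,\|V\|_\Ic$ for contractions,
while dilations are still used for the bound \eqref{tfe} below.

We keep the averaging over $t$ but apply it to the resolvent alone. Countable
additivity then comes from Theorem \ref{herglotz}, and dilation theory is
replaced by two one-line inequalities for the resolvent. The one for
contractions is the positivity of the operator Poisson kernel, familiar from
Heinz's proof of von Neumann's inequality \cite{He}. To reach $C^3$ functions we
use the formula of Dyn'kin \cite{Dy} and Helffer and Sj\"ostrand \cite{HS}.
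That suitable integrals of resolvents satisfy \eqref{tf} in the self-adjoint
case was noted in \cite[Remark 3.12]{DS}.

As in \cite{DS}, \emph{dissipative} means maximal dissipative, with the
convention $\im\langle H\eta,\eta\rangle\ge0$. A closed, densely defined operator
satisfying this inequality is maximal if and only if $z-H$ is invertible for
some, equivalently all, $z$ with $\im z<0$ (see \cite[Chapter IV, \S4]{SNF}).

\begin{hyp}\label{cases}
Let $H_0$ be a closed, densely defined operator affiliated with $\Bc$, let
$V\in\Bc$, and put $H_t=H_0+tV$. One of the following holds.
\begin{enumerate}[\rm(i)]
\item $H_0$ and $H_1$ are bounded and self-adjoint, $\Omega$ is the convex hull
of their spectra, and $\Fc=C^3(\R)$.
\item $H_0$ and $H_1$ are dissipative, $\Omega=\R$, and $\Fc$ is spanned by the
functions $\la\mapsto(z-\la)^{-k}$ with $k\ge1$ an integer and $\im z<0$.
\item $H_0$ and $H_1$ are contractions, $\Omega=\T$, and $\Fc$ consists of the
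functions holomorphic on a neighbourhood of the closed unit disc.
\end{enumerate}
\end{hyp}

\begin{thm}\label{mt}
Assume Hypotheses \ref{cases} and let $V\in\Ic$. There is a complex Borel
measure $\mu$ on $\Omega$ such that, for every $f\in\Fc$, the operator
$f(H_1)-f(H_0)$ lies in $\Ic$ and \eqref{tf} holds. Its total variation
satisfies
\begin{equation}\label{tfe}
\|\mu\|\le\tau(|\re V|)+\tau(|\im V|).
\end{equation}
In case {\rm(i)}, $\mu$ is real and unique.
\end{thm}

Let $D$ be $\C\setminus\Omega$, $\{\im z<0\}$ or $\{|z|>1\}$ in the respective
cases, and let $d(z)=\operatorname{dist}(z,\Omega)$. For $t\in[0,1]$, the convex
combination $H_t=(1-t)H_0+tH_1$ is self-adjoint with spectrum in $\Omega$,
dissipative, or contractive, respectively. (In case (ii) it is maximal because
$z-H_t$ is invertible when $\im z<-\|V\|$.) Thus, for $z\in D$, the resolvent
$R_t(z)=(z-H_t)^{-1}$ belongs to $\Bc$, and
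\begin{equation}\label{res}
\|R_t(z)\|\le d(z)^{-1},\qquad R_t(z)-R_s(z)=(t-s)R_t(z)VR_s(z).
\end{equation}
In particular, $R_t(z)$ is norm continuous in $(t,z)$. For $W\in\Ic$ we define
a holomorphic function on $D$ by
\[
G_W(z)=\int_0^1\tau\big(R_t(z)W\big)\,dt.
\]

\begin{lemma}\label{measure}
If $0\le W\in\Ic$, then $G_W$ is the Cauchy transform of a unique positive
measure $\mu_W$ on $\Omega$, and $\mu_W(\Omega)\le\tau(W)$.
\end{lemma}

\begin{proof}
Let $\xi\in\Hc$ and $\eta=R_t(z)\xi$, so that $\xi=(z-H_t)\eta$. In cases (i)
and (ii), for $\im z<0$,
\[
\im\langle R_t(z)\xi,\xi\rangle
=|\im z|\,\|\eta\|^2+\im\langle H_t\eta,\eta\rangle\ge0.
\]
By \eqref{pos} and \eqref{res}, Theorem \ref{herglotz}(a) applies to $G_W$ with
$c=\tau(W)$. In case (i), $G_W$ is moreover real on $\R\setminus\Omega$. The
measure is then supported in $\Omega$, and the representation extends to all of
the connected set $D$.

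In case (iii),
\[
\re\big\langle(2zR_t(z)-1)\xi,\xi\big\rangle
=\re\big\langle(z+H_t)\eta,(z-H_t)\eta\big\rangle
=|z|^2\|\eta\|^2-\|H_t\eta\|^2\ge0,
\]
and $zR_t(z)\to1$ in norm as $z\to\infty$, uniformly in $t$. By \eqref{pos},
Theorem \ref{herglotz}(b) applies with $c=\tau(W)$.
\end{proof}

\begin{lemma}\label{derivative}
If $V\in\Ic$, then $\tau\big(R_1(z)-R_0(z)\big)=-G_V'(z)$ for $z\in D$.
\end{lemma}

\begin{proof}
By \eqref{res}, we have $\tau(R_t-R_s)=(t-s)\,\tau(R_sR_tV)$. Hence
$t\mapsto\tau(R_t-R_0)$ has the continuous derivative
$\tau(R_t^2V)=-\partial_z\tau(R_tV)$. Integrate over $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
Decompose $V$ as in \eqref{four} and put
$\mu=\mu_{V_1}-\mu_{V_2}+\ii\mu_{V_3}-\ii\mu_{V_4}$. By Lemma \ref{measure},
this measure satisfies \eqref{tfe} and has Cauchy transform $G_V$. Lemma
\ref{derivative} now gives
\begin{equation}\label{key}
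\tau\big(R_1(z)-R_0(z)\big)=\int_\Omega\frac{\mu(d\la)}{(z-\la)^2}
\qquad(z\in D),
\end{equation}
which is \eqref{tf} for $f(\la)=(z-\la)^{-1}$.

In case (ii), differentiate \eqref{key} $k-1$ times in $z$ to obtain \eqref{tf}
for $f(\la)=(z-\la)^{-k}$. This is allowed because $R_1-R_0=R_1VR_0$ is
infinitely differentiable in $\|\cdot\|_\Ic$, by the product rule.

In cases (i) and (iii) we integrate \eqref{key} instead. For each $f\in\Fc$
there is a finite measure $\rho$ on a bounded subset of $D$ such that
$\int d(z)^{-2}|\rho|(dz)<\infty$ and
\begin{equation}\label{cauchy}
f(H_j)=\int R_j(z)\,\rho(dz)\quad(j=0,1),\qquad
f'(\la)=\int\frac{\rho(dz)}{(z-\la)^2}\quad(\la\in\Omega).
\end{equation}
In case (iii) this is Cauchy's formula, with $\rho=(2\pi\ii)^{-1}f(z)\,dz$ on a
circle of radius slightly greater than $1$. In case (i) we may assume that $f$
has compact support. Choose $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and
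put
\[
F(x+\ii y)=\chi(y)\big(f(x)+\ii yf'(x)-\tfrac12y^2f''(x)\big),\qquad
\rho=-\pi^{-1}\,\bar\partial F\,dx\,dy .
\]
Then $F\in C_c^1(\C)$ and $\bar\partial F=-\frac14y^2f'''(x)$ for small $|y|$,
so $\int y^{-2}|\rho|(dz)<\infty$. The Cauchy--Pompeiu formula
\cite[Lemma 20.3]{Ru} states that $F(\la)=\int(z-\la)^{-1}\rho(dz)$. For real
$\la$ we have $F(\la)=f(\la)$ and $|z-\la|\ge|y|$. The spectral theorem and
differentiation under the integral therefore give \eqref{cauchy}.

The function $R_1-R_0=R_1VR_0$ is $\|\cdot\|_\Ic$-continuous on $D$, with norm at
most $d(z)^{-2}\|V\|_\Ic$. Hence the integral
$f(H_1)-f(H_0)=\int(R_1-R_0)\,d\rho$ converges in $\Ic$. By \eqref{key},
Fubini's theorem and \eqref{cauchy},
\[
\tau\big(f(H_1)-f(H_0)\big)
=\int\!\!\int_\Omega\frac{\mu(d\la)}{(z-\la)^2}\,\rho(dz)
=\int_\Omega f'(\la)\,\mu(d\la).
\]

Finally, in case (i), $\mu$ is real because $V_3=V_4=0$. It is unique because
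\eqref{tf} determines its moments and $\Omega$ is compact.
\end{proof}

\section{Properties of spectral shift measures}\label{sec:prop}

We keep Hypotheses \ref{cases}, with the path $H_t$ fixed. By the uniqueness in
Lemma \ref{measure}, the map $W\mapsto\mu_W$ is additive and positively
homogeneous on the positive cone of $\Ic$. It therefore extends to a linear map
on $\Ic$, which sends self-adjoint elements to real measures and preserves
order. The Cauchy transform of $\mu_W$ is still $G_W$, and the measure
constructed in Theorem \ref{mt} is $\mu_V$. In particular, that measure is
positive when $V\ge0$.

\begin{prop}\label{sharp}
For every $W\in\Ic$ we have $\|\mu_W\|\le\tau(|W|)$. Thus Theorem \ref{mt}
holds with $\|\mu\|\le\tau(|V|)$.
\end{prop}

\begin{proof}
Let $W=U|W|$ be the polar decomposition, and put $S=\frac12(|W|+|W^*|)$. Since
$|W^*|=U|W|U^*$, we have $\tau(S)=\tau(|W|)$. For $c\in\T$,
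\[
2S-2\re(cW)=(cU-1)\,|W|\,(cU-1)^*\ge0.
\]
Hence $\re\big(c\,\mu_W(\Delta)\big)\le\mu_S(\Delta)$ for all Borel sets
$\Delta$ and all $c\in\T$. It follows that
$\|\mu_W\|\le\mu_S(\Omega)\le\tau(S)$.
\end{proof}

This bound implies \eqref{tfe}. Indeed, if $V=U|V|$, then
$\tau(|V|)=\tau(U^*V)\le\sum_j\tau(V_j)$ by \eqref{four} and \eqref{pos}.

\begin{remark}\label{weight}
Lemma \ref{measure} and Proposition \ref{sharp} do not require $H_1-H_0\in\Ic$.
Their proofs are also unchanged if $dt$ is replaced, in the definition of $G_W$,
by any probability measure on $[0,1]$.
\end{remark}

\section{Second order spectral shift measures}\label{sec:second}

As in \cite[\S5]{DS}, we now assume that the ideal
$\Ic^{1/2}=\{A\in\Bc:|A|^2\in\Ic\}$ carries an ideal norm, not necessarily
complete, for which $\|AB\|_\Ic\le\|A\|_{\Ic^{1/2}}\|B\|_{\Ic^{1/2}}$. We use
this only to know that, for $V\in\Ic^{1/2}$, the map $X\mapsto VXV$ is bounded
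from $\Bc$ to $\Ic$.

\begin{thm}\label{2mt}
Assume Hypotheses \ref{cases}{\rm(ii)} or {\rm(iii)}, and let $V\in\Ic^{1/2}$.
There is a complex Borel measure $\nu$ on $\Omega$ with
$\|\nu\|\le\frac12\tau(|V|^2)$ such that \eqref{2tf} holds for all $f\in\Fc$.
\end{thm}

The proof in \cite{DS} estimates second derivatives along the path $H_t$. We use
only the endpoints, and let them act on a Hilbert space of operators by left
and right multiplication, as in the Birman--Solomyak theory of double operator
integrals. The identity \eqref{hermite} below is Hermite's formula for a divided
difference.

\begin{lemma}\label{2measure}
Let $V\in\Ic^{1/2}$. Let $H_0$ and $H_1$ be two contractions in $\Bc$, or two
dissipative operators affiliated with $\Bc$, with no condition on $H_1-H_0$.
Then there is a measure $\nu$ on $\Omega$ with $\|\nu\|\le\frac12\tau(|V|^2)$
and
\begin{equation}\label{2key}
\tau\big(R_0(z)VR_1(z)VR_0(z)\big)=\int_\Omega\frac{2\,\nu(d\la)}{(z-\la)^3}
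\qquad(z\in D).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $H_0$ and $H_1$ are bounded. Let $\Kc$ be the Hilbert space
obtained from $\Ic^{1/2}$ and the form $\langle A,B\rangle=\tau(AB^*)$ by
separation and completion. For $X\in\Bc$ put $L_XA=XA$ and $M_XA=AX$. These
operators have norm at most $\|X\|$ on $\Kc$, by \eqref{pos} and the inequality
$AXX^*A^*\le\|X\|^2AA^*$. Their adjoints are $L_{X^*}$ and $M_{X^*}$, and they
are positive when $X$ is. Thus $L_{H_0}$ and $M_{H_1}$ are commuting operators,
both contractive or both dissipative.

For $z\in D$, put $c_t=z-(1-t)L_{H_0}-tM_{H_1}$. These operators are invertible
and commute, so $\frac{d}{dt}\big((1-t)^2c_t^{-2}\big)=-2(1-t)c_t^{-3}c_1$.
Integrating, we get
\begin{equation}\label{hermite}
c_0^{-2}c_1^{-1}=\int_0^12(1-t)\,c_t^{-3}\,dt.
\end{equation}
Let $W=\langle\,\cdot\,,V^*\rangle V$, an operator of rank at most one on $\Kc$.
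By polar decomposition of $V$, we have
$\Tr|W|=\|V\|_\Kc\|V^*\|_\Kc=\tau(|V|^2)$. The left side of \eqref{2key} equals
\[
\tau(R_0^2VR_1V)=\big\langle c_0^{-2}c_1^{-1}V,V^*\big\rangle
=\frac{d^2}{dz^2}\int_0^1(1-t)\Tr\big(c_t^{-1}W\big)\,dt.
\]
Apply Lemma \ref{measure} and Proposition \ref{sharp} to the trace class of
$\Kc$, with the probability measure $2(1-t)\,dt$ (see Remark \ref{weight}).
They show that the last integral is the Cauchy transform of a measure $\nu$ on
$\Omega$ with $\|\nu\|\le\frac12\Tr|W|$. This proves \eqref{2key}.

For unbounded dissipative operators we use the Yosida approximants
$H_j^{(n)}=\ii n-n^2R_j(-\ii n)\in\Bc$. They are dissipative because
$\|R_j(-\ii n)\|\le1/n$. For $z\in D$, put $z_n=(1/z+\ii/n)^{-1}\in D$. The
resolvent identity gives
\[
\big(z-H_j^{(n)}\big)^{-1}=\frac{(\ii n+z_n)R_j(z_n)-1}{\ii n-z},
\]
and this tends to $R_j(z)$ in norm as $n\to\infty$. The measures $\nu_n$ of the
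pairs $H_0^{(n)},H_1^{(n)}$ obey the required bound. Any weak$^*$ cluster point
of them in $C_0(\R)^*$ obeys it too and satisfies \eqref{2key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2mt}]
By \eqref{res}, we have $\frac{d}{dt}\big|_{t=0}R_t=R_0VR_0$, locally uniformly
in $z$, and
\[
R_1-R_0-R_0VR_0=R_0VR_1VR_0.
\]
So \eqref{2key} is \eqref{2tf} for $f(\la)=(z-\la)^{-1}$. The function
$z\mapsto R_0VR_1VR_0$ is infinitely differentiable in $\|\cdot\|_\Ic$, and
local uniformity lets us interchange the derivative in $t$ with derivatives and
contour integrals in $z$. As in the proof of Theorem \ref{mt}, we conclude by
differentiating in $z$ in case (ii), and by integrating against
$(2\pi\ii)^{-1}f(z)\,dz$ in case (iii).
\end{proof}

\end{document}
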